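# Landauer Formula and Parity Effect for the Spin Stiffness of Quantum Antiferromagnets of Any Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Heisenberg antiferromagnetic chain whose ends are pinned by two fields at a relative angle. We prove that for every spin $S$, number of sites $N$ and temperature $T$ the partition function factorizes over transmission channels, so that the spin stiffness is exactly a Landauer conductance. Its sign is $(-1)^N$ for integer and half-odd-integer $S$ alike. For half-odd-integer $S$ and odd $N$ we bound the density of channels from below in terms of the excitation gap. This forces a $1/T$ divergence of the stiffness at zero twist. At twist $\pi$ it gives a lower bound that the Luttinger-liquid value saturates. For $S=1$, in contrast, a recent gap theorem makes the stiffness exponentially small.

---

Haldane's distinction between integer and half-odd-integer spin chains [1] is usually phrased in terms of the spectrum, and most rigorous results concern the spectrum too. For half-odd-integer $S$ the Lieb–Schultz–Mattis argument produces low-lying states [2]. For $S=1$ a uniform gap has recently been proved with computer assistance, both on rings and on chains with end fields [3]. Much less is known about the response of these chains to a twist of their boundaries.

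That response is measured by the spin stiffness $\rho_s$. Chakravarty observed that in perturbation theory $\rho_s$ resembles the conductance of a disordered metal [4], and Loss and Maslov [5] carried the idea over to quantum chains. For integer $S$ they fixed the two ends and worked to one loop in the $\sigma$ model. For half-odd-integer $S$ they bosonized a twisted $S=1/2$ ring and took it to be representative. At low temperature they found $\rho_s=v/4\pi$ for one parity of $N$ and $\rho_s=-v^2/8LT$ for the other, where $v$ is the velocity and $L$ the length. Exact calculations of the twist dependence rely on the Bethe ansatz for $S=1/2$, on rings [6] or with nonparallel end fields [7]. We know of no comparable result for general $S$.

Here we show that with fixed ends the analogy with conductance is an identity, Eq. (3), for all $S$, $N$ and $T$. The parity effect, Eq. (6), follows without approximation. We then prove that every odd chain of half-odd-integer spins has channels of nearly perfect transmission, Eq. (13). This gives the $1/T$ law, Eq. (16), and a sharp lower bound on the stiffness, Eq. (14). Our results concern fixed ends rather than rings. Their dependence on $L$ is expressed through the gap, whose expected order $1/L$ we prove only as an upper bound.

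The Hamiltonian is

$$H=J\sum_{n=1}^{N-1}\mathbf S_n\cdot\mathbf S_{n+1}-h\,\mathbf n_L\cdot\mathbf S_1+h\,\mathbf n_R\cdot\mathbf S_N ,\tag{1}$$

where $J,h>0$ and the unit vectors $\mathbf n_{L,R}$ make the twist angle $\theta$. For $h=JS$ the fields represent two frozen neighbors. We set $\hbar=k_B=1$, $\beta=1/T$ and $L=N+1$.

The angle imposed on the Néel vector is the angle $\varphi$ between $\mathbf e_L=\mathbf n_L$ and $\mathbf e_R=(-1)^N\mathbf n_R$. Thus $\varphi=\theta$ for even $N$ and $\varphi=\pi-\theta$ for odd $N$. With $F=-T\ln Z$, define

$$\rho_+=\tfrac12LF''(\varphi=0),\qquad \rho_-=\tfrac12LF''(\varphi=\pi).\tag{2}$$

The stiffness $\rho_s$ of Ref. [5], taken at $\theta=0$, is $\rho_+$ for even $N$ and $\rho_-$ for odd $N$. The other quantity is the stiffness at $\theta=\pi$.

Our first result is that *for all $S$, $N$ and $T>0$ there is a nonempty summable sequence $0<\tau_j<1$, independent of $\varphi$, such that*

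$$Z(\varphi)=Z(0)\prod_j\Big(1-\tau_j\sin^2\frac\varphi2\Big).\tag{3}$$

The proof treats the twist as a Lee–Yang variable. The required absence of zeros belongs to the theorems of Asano, Suzuki and Fisher, and Dunlop [8], which have lately been used to bound gaps when every site carries a field [9]. We give a short direct argument by Asano's method.

Choose $\mathbf e_{L,R}=(\pm\sin\frac\varphi2,0,\cos\frac\varphi2)$ and let $\varphi$ be complex. The changes $\varphi\to-\varphi$ and $\varphi\to\varphi+2\pi$ are global rotations. Hence $Z$ and the characteristic polynomial of $H$ are entire functions of

$$\zeta=\cos^2(\varphi/2).$$

Write each spin as a sum of $2S$ spins $1/2$. For every pair of these on the same site add $\Lambda(1-P)$ to $H$, where $P$ is their exchange operator. The limit $\Lambda\to\infty$ restores $Z$. Next rotate the even sites by $\pi$ about the $y$ axis. Up to positive factors, each term in a Trotter product for $e^{-\beta H}$ then has one of the forms

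$$1+c|\Phi\rangle\langle\Phi|,\qquad 1+cP,\qquad 1+c\,uu^{\mathsf T}.$$

Here $c\ge0$, $|\Phi\rangle=|00\rangle+|11\rangle$ and $u=(\cos\frac\varphi4,\pm\sin\frac\varphi4)^{\mathsf T}$.

Attach to an operator $X$ the polynomial $\sum X_{ij}z^iw^j$, with one variable for each binary index. For the first operator this is

$$Q=(1+zw)(1+z'w')+c\,(1+zz')(1+ww').\tag{4}$$

For the second it is $Q$ with $z'$ and $w'$ exchanged. For the third it is $Q/(1+\alpha^2)$ evaluated at $z'=w'=\alpha=\pm\tan\frac\varphi4$. Note that $|\alpha|<1$ in the strip $|\mathrm{Re}\,\varphi|<\pi$.

The polynomial $Q$ has no zero with all four variables in the open unit disc. Indeed,

$$\frac{(1+zz')(1+ww')}{(1+zw)(1+z'w')}$$

is the cross ratio of the points $z,w'$, which are inside the disc, and $-1/z',-1/w$, which are outside. A zero of $Q$ would make it negative. The four points would then lie on a circle with inner and outer points alternating. This is impossible, because a circle meets a disc in a connected set.

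Rescale all variables by $r<1$, so that the product of the polynomials of all Trotter factors has no zero in the closed polydisc. Summing over an index shared by two legs replaces $A+Bz+Cw+Dzw$ by $A+D$, where the coefficients depend on the remaining variables. Since $A+(B+C)z+Dz^2$ has no root in $|z|\le1$, we have $|D|<|A|$ and so $A+D\neq0$. Repeating this for all indices shows that the regularized trace has no zero in the strip. A suitable sequence of such traces converges to $Z$ locally uniformly. As $Z(0)>0$, Hurwitz's theorem gives $Z\ne0$ in the strip.

The strip covers the whole $\zeta$ plane except $(-\infty,0]$, and $Z>0$ at $\zeta=0$. All zeros therefore lie at points $\zeta=-\sigma_j<0$. Since $\|H\|=O(|\zeta|^{1/2})$, the function $Z$ has order at most $1/2$ in $\zeta$. Hadamard's factorization is then Eq. (3), with $\tau_j=1/(1+\sigma_j)$.

It remains to see that the product is not empty. In the rotated frame, quantize along $y$. The off-diagonal elements of $-H$ are then nonnegative [10], apart from phases $e^{\pm i\varphi/2}$ at the ends. Expanding in them gives

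$$Z(\varphi)=\sum_W p_We^{iW\varphi},\qquad p_W\ge0,\tag{5}$$

where $W$ is the net spin carried through the chain. We have $p_1>0$, because a unit of spin can be created at one end, moved across and removed at the other. So $Z$ is not constant, and Eq. (3) is proved.

Equation (5) also shows that the ground-state energy satisfies $E(\varphi)\ge E(0)$ for real $\varphi$. In the same basis the Perron–Frobenius theorem shows that the gap $\Delta_0$ at $\varphi=0$ is positive. The factorization itself used only the bipartite structure, so it holds with arbitrary spins and antiferromagnetic couplings on any finite bipartite graph.

The product in Eq. (3) is the generating function of a conductor with transmission eigenvalues $\tau_j$ [11] and conductance $g=\sum_j\tau_j$. Differentiating it, we obtain

$$\rho_s=\begin{cases}\rho_+=\dfrac{LT}{4}\displaystyle\sum_j\tau_j>0, & N\text{ even},\\[3mm] \rho_-=-\dfrac{LT}{4}\displaystyle\sum_j\frac{\tau_j}{1-\tau_j}<0, & N\text{ odd}.\end{cases}\tag{6}$$

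Moreover, $F$ is strictly monotonic on $0\le\theta\le\pi$, increasing for even $N$ and decreasing for odd $N$. The inequalities $\tau x\le-\ln(1-\tau x)\le-\tau\ln(1-x)$ show that $g$ controls the response to any twist:

$$Tg\sin^2\frac\varphi2\;\le\;F(\varphi)-F(0)\;\le\;-Tg\ln\cos^2\frac\varphi2 .\tag{7}$$

Reference [5] also considers the fluctuation $\delta\rho_s^2=(TL\,\partial/\partial\theta^2)^2\ln Z|_{\theta=0}$. For even $N$, expanding Eq. (3) to order $\theta^4$ gives

$$\frac{\delta\rho_s^2}{\rho_s^2}=\frac1g\Big(\mathcal F-\frac13\Big),\qquad \mathcal F=\frac1g\sum_j\tau_j(1-\tau_j).\tag{8}$$

Here $\mathcal F$ is the Fano factor of shot noise. Since $0<\mathcal F<1$, the ratio is smaller than $2/(3g)$ in modulus, and the stiffness is self-averaging whenever $g\gg1$.

In these variables, the one-loop results of Ref. [5] for the classical regions read $g=\xi/3L-1/3$ and $g(\mathcal F-\frac13)=4/45$, with $\xi$ the correlation length. The two constants are precisely the weak-localization corrections of a disordered wire [12].

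To compare the two kinds of chain at low temperature we need one more estimate. For real $\varphi$, rotations about $y$ spread the twist evenly over the $L$ terms of Eq. (1). This gives an equivalent Hamiltonian $\tilde H(\varphi)$ with

$$\|\tilde H''\|\le\kappa/L,\qquad \kappa=\max\{JS(S+1),\,hS\}.$$

Since $F$ is concave in $H$, we have $F''\le\kappa/L$. In particular $E(\varphi)\le E(0)+\kappa\varphi^2/2L$. We also have

$$2\tilde H(\varphi)\ge\tilde H(0)+\tilde H(2\varphi)-\kappa\varphi^2/L\quad\text{and}\quad\tilde H(2\varphi)\ge E(0).$$

Applying the min–max principle to the second level, we find for the gap $\Delta$ at twist $\varphi$

$$\rho_\pm\le\frac\kappa2,\qquad \Delta\ge\frac{\Delta_0}{2}-\frac{\kappa\varphi^2}{L}.\tag{9}$$

We take integer spin first. Reference [3] proves that $\Delta_0>(\ln10)/392$ for $S=1$, $J=1$, $h=3/5$ and all odd $N\ge1921$. By Eq. (9), such chains have $\Delta\ge\Delta_0/4$ at every real twist once $N$ is large.

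Because $E$ depends only on the difference of the two field angles,

$$E''=2\,\mathrm{Re}\int_0^\infty\langle X_L(s);X_R\rangle\,ds .$$

Here $X_{L,R}$ are the derivatives of $H$ with respect to these angles, and the bracket is the connected ground-state correlation at imaginary time $s$. For a unique gapped ground state, the clustering theorem [13] bounds this correlation by $Ce^{-cN}$ for $0\le s\le c'N$. The constants depend only on a lower bound for the gap and on the couplings. At later times the correlation is at most $Ce^{-\Delta s}$. Hence, with new constants,

$$|\rho_\pm(T=0)|\le Ce^{-cN}\qquad(S=1,\ J=1,\ h=3/5,\ N\text{ odd}).\tag{10}$$

For half-odd-integer spin we need the channel distribution at $T=0$. Let $\nu_T=T\sum_j\delta_{\sigma_j}$. By Eqs. (6) and (9), the measure $\nu_T/(1+\sigma)$ has total mass $Tg\le2\kappa/L$. It therefore has weak limit points on $[0,\infty]$ as $T\to0$.

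For $\zeta\notin(-\infty,0]$ the kernel $(1+\sigma)\ln[(\zeta+\sigma)/(1+\sigma)]$ is continuous on $[0,\infty]$, so $T\ln[Z/Z(\varphi=0)]$ converges along these subsequences. The limit is analytic and equals $E(0)-E(\varphi)$ for $0<\zeta\le1$. It is thus independent of the subsequence. No mass sits at $\sigma=\infty$, since that would produce linear growth in $\zeta$. We call the limiting measure $\nu$.

For complex $\zeta$, order the eigenvalues $E_0,E_1,\dots$ of $H$ by their real parts, counting multiplicity, and put

$$u_1=-\mathrm{Re}\,E_0,\qquad u_2=-\mathrm{Re}(E_0+E_1),\qquad \Delta(\zeta)=2u_1-u_2\ge0 .$$

For $0\le\zeta\le1$ this $\Delta$ is the ordinary gap. The functions $u_1$ and $u_2$ are continuous. Away from isolated points the eigenvalues are locally analytic, so $u_1$ and $u_2$ are locally maxima of harmonic functions. Both are therefore subharmonic in the whole plane [14].

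The dominant terms of $Z=\sum_ke^{-\beta E_k}$ equal $e^{\beta u_1}$ times a nonzero trigonometric sum in $\beta$, which does not tend to zero. Hence $\limsup_{T\to0}T\ln|Z|=u_1$, and off the negative axis

$$u_1(\zeta)=u_1(1)+\int\ln\Big|\frac{\zeta+\sigma}{1+\sigma}\Big|\,d\nu(\sigma),\qquad \rho_+(T=0)=\frac L4\int\frac{d\nu(\sigma)}{1+\sigma}.\tag{11}$$

Thus $\nabla^2u_1=2\pi\nu$, with $\nu$ placed at $\zeta=-\sigma$. It follows that $\Delta$ is superharmonic off the negative axis.

So far $S$ was arbitrary. *Now let $S$ be half-odd-integer and $N$ odd.* The boundary terms of Eq. (1) are

$$-h\cos\tfrac\varphi2\,(S_1^z+S_N^z)-h\sin\tfrac\varphi2\,(S_1^x-S_N^x).$$

For $\zeta\le0$ the cosine is purely imaginary and the sine is real. Then $H$ commutes with the product of time reversal and the reflection $n\to N+1-n$. This antiunitary operator squares to $(-1)^{2SN}=-1$. It pairs each nonreal eigenvalue with its conjugate, and by Kramers' argument it makes the multiplicity of each real eigenvalue even. Consequently

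$$\Delta(\zeta)=0\qquad\text{for all }\zeta\le0 .\tag{12}$$

This line of degeneracies must attract zeros of $Z$. To see how many, fix $R>0$ and form the Poisson integral

$$D(\zeta)=\frac1\pi\int_0^R\frac{|\mathrm{Im}\,\zeta|}{|\zeta-x|^2}\,\Delta(x)\,dx .$$

The minimum principle in the upper and lower half planes gives $\Delta\ge D$.

In the region $\mathrm{Re}\,\zeta<0$ consider the function $2u_1-D=u_2+(\Delta-D)$. Off the real axis it is harmonic. At each point of the axis, $\Delta-D$ takes its minimum value zero and $u_2$ is subharmonic, so the sub-mean-value inequality holds there too. Thus $2u_1-D$ is subharmonic, and $4\pi\nu\ge\nabla^2D$. The kink of $D$ gives $\nabla^2D$ the line density $(2/\pi)\int_0^R\Delta(x)(x+\sigma)^{-2}dx$. Letting $R\to\infty$, we obtain, as an inequality between measures,

$$\frac{d\nu}{d\sigma}\ \ge\ \frac1{2\pi^2}\int_0^\infty\frac{\Delta(x)\,dx}{(x+\sigma)^2}.\tag{13}$$

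Inserting this in Eq. (11) and integrating over $\sigma$ yields

$$\rho_+(T=0)\ \ge\ \frac{L}{8\pi^2}\int_0^\infty\Delta(x)\,f'(x)\,dx,\qquad f(x)=\frac{\ln x}{1-x},\tag{14}$$

where $f'(x)=\int_0^\infty(1+\sigma)^{-1}(x+\sigma)^{-2}d\sigma>0$. The range $x>1$ corresponds to imaginary twists. It may be dropped if only physical gaps are wanted.

The constant in Eq. (14) cannot be improved. For a single spin $1/2$ we have $\Delta(x)=2h\sqrt x$, and both sides equal $Lh/8$.

Equality also holds for the levels $(\pi v/L)(k-\varphi/2\pi)^2$, $k\in\mathbb Z$, expected for the SU(2)-symmetric Luttinger liquid with fixed ends [15]. There $\Delta=(\pi v/L)(1-\varphi/\pi)$ for $0\le\varphi\le\pi$, and $\Delta=\pi v/L$ for imaginary $\varphi$. Each range contributes $\pi v/L$ to the integral. Both sides of Eq. (14) then equal $v/4\pi$, the value found in Ref. [5]. This comparison is not used in any proof.

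We next examine the frustrated point $\theta=0$. Put $t=\sqrt\zeta$, which equals $\sin(|\theta|/2)$ for real twist. The gap is nonnegative and superharmonic for $\mathrm{Re}\,t>0$. Suppose that $\Delta\ge\Delta_*>0$ on a segment $t_0\le t\le1$, which is true for $t_0$ close to $1$. The function

$$V(t)=\int_{t_0}^1\ln\Big|\frac{t+x}{t-x}\Big|\,\frac{dx}{x}$$

is harmonic in this half plane away from the segment, and it vanishes on the imaginary axis and at infinity. On the segment it is at most $\pi^2/2$, the value of the same integral over $(0,\infty)$. The minimum principle gives $\Delta\ge(2/\pi^2)\Delta_*V$, and hence

$$\Delta\ \ge\ \frac{4}{\pi^2}\,\Delta_*\Big(\frac1{t_0}-1\Big)\,t\qquad(0<t<t_0).\tag{15}$$

Together with Eq. (13), this shows that $d\nu/d\sigma\ge\text{const}\cdot\sigma^{-1/2}$ for small $\sigma$. The density of transmissions thus diverges at $\tau=1$ at least as fast as $(1-\tau)^{-1/2}$, the singularity of a diffusive metal [11]. In the $S=1$ chains considered above, $E_0$ is simple near $\zeta=0$. There $u_1$ is harmonic, and $\nu$ has no weight near $\tau=1$.

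By Eq. (12), the ground level at $\theta=0$ has degeneracy $d\ge2$. It splits into analytic branches with slopes $a_1,\dots,a_d$. The slopes form a symmetric set because the spectrum is even in $\theta$. Let $a$ be the largest. Then $\Delta\le2a|\theta|+O(\theta^2)$, and Eq. (15) gives

$$a\ge\Delta_*(t_0^{-1}-1)/\pi^2>0 .$$

The ground-state energy therefore has a cusp $-a|\theta|$. Differentiating $F$ twice, we find that as $T\to0$ at fixed $N$

$$\rho_s=-\frac{L}{2T}\,\frac1d\sum_{i=1}^d a_i^2+O(1).\tag{16}$$

The average of $a_i^2$ lies between $2a^2/d$ and $a^2$, and it equals $a^2$ for a Kramers doublet. *The paramagnetic $1/T$ law thus holds for every half-odd-integer spin and every odd $N$.* The Luttinger-liquid levels have $a=v/2L$, which reproduces the value $-v^2/8LT$ of Ref. [5].

All these bounds can be expressed through the single number $\bar v=L\Delta_0/\pi>0$, which for a Luttinger liquid is the velocity. Equations (9) and (12) at $\varphi=\pi$ give $\bar v\le2\pi\kappa$. Put $\delta^2=\pi\bar v/4\kappa$, so that $\delta<\pi$. For $|\varphi|\le\delta$, Eq. (9) gives $\Delta\ge\Delta_*=\pi\bar v/4L$.

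We use this with $t_0=\cos(\delta/2)$, noting that

$$t_0^{-1}-1\ge\delta^2/8,\qquad f(1)-f(t_0^2)\ge(1-t_0^2)/2\ge\delta^2/2\pi^2 .$$

For an upper bound on $a$, observe that $E-\kappa\theta^2/2L$ is concave in $\theta$ and that $E$ is stationary at $\theta=\pi$. Altogether,

$$\frac{\bar v^{\,2}}{256\pi^2\kappa}\le\rho_+(T=0)\le\frac\kappa2,\qquad\quad \frac{\bar v^{\,2}}{128\,\kappa L}\le a\le\frac{\pi\kappa}{L}.\tag{17}$$

An odd chain of half-odd-integer spins therefore cannot lose its stiffness unless its scaled gap vanishes. The $S=1$ chain does the opposite: $\bar v$ grows with $L$ while the stiffness decays exponentially.

Equation (17) is unconditional. If $\bar v$ stays away from zero as $L\to\infty$, as is expected, it gives a stiffness $\rho_+$ of order one and a cusp of order $1/L$. If in addition $d$ stays bounded, the $1/T$ term has order $1/LT$. These are the two low-temperature scaling laws of Ref. [5], now for all half-odd-integer $S$. We have not proved either hypothesis, nor Eq. (10) for higher integer spins.

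The sign rule (6) is a spin analogue of the parity effect in persistent currents [16], and it is not peculiar to half-odd-integer spin. What Kramers degeneracy adds in that case is the open channels and the resulting divergence. Finally, the positive expansion (5) applies equally to a twisted ring with even $N$, whose stiffness therefore cannot be negative. The paramagnetic branch in Eq. (18) of Ref. [5] must accordingly be assigned to odd $N$, as it is here.
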